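\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\title{Replacement of fixed sets by a change of reference space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}

\begin{document}
\maketitle

\section{Introduction and Main Results}

Let a compact Lie group $G$ act on a closed manifold $W$ with fixed set $F$, and let $F'$ be simple homotopy equivalent to $F$. To \emph{replace} $F$ by $F'$ is to find an action with fixed set $F'$ that is isovariantly simple homotopy equivalent to $W$. In terms of structure sets, one wants to lift $F'$ along the restriction map ${\mc S}^G(W)\to{\mc S}(F)$.

The model for such results is the embedding theorem in codimension at least three \cite[11.3.1]{Wa}. Cappell and Weinberger \cite{CW} treated odd order groups and semifree circle actions. The $2\rho$ theorem of Cappell, Weinberger and Yan \cite{CWY1} asserts that the restriction map splits for any $G$, provided that near a $1$-skeleton of $F$ the action is a complex $G$-bundle whose fibre $V$ is twice a complex representation.

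Their proof has two halves. The first is imported from \cite{CW}. It turns replacement into a change of base for a block bundle, identifies the obstruction with a transfer, and thickens $F$ by ${\bb C}P^2$ to show that the transfer is the product with $S(V)/G$. All this is done in the PL category and must then be translated to the topological one. The second half shows that the product vanishes, using the unitary group and the $\pi$-$\pi$ theorem.

This note replaces the whole first half by one observation. Coning off the $1$-skeleton of $F$ gives a simply connected space $B$, over which the normal fibration of $F$ extends. Over the graph of the inclusion $F\to B$ in $F\times B$ we see the given neighborhood of $F$, and over $F\times\{\text{point}\}$ we see the product $F\times V$. Surgery obstructions depend only on fundamental groups, so they do not distinguish either subspace from $F\times B$. No block bundle, change of base or thickening is needed. For the second half we keep the idea of \cite{CWY1}, and write down the splitting directly by means of Gram matrices.

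\medskip

\noindent{\bf Note}: We follow the conventions of \cite{CWY1}. Actions preserve orientation, fixed sets are orientable, strata may be homology manifolds, and structure sets are regarded as spectra. The components of $F$ can be treated separately, so we take $F$ to be connected.

\medskip

For a subgroup $H$, let $V_H$ be the set of vectors whose isotropy group is exactly $H$. The strata of $V/G$ are the components of the spaces $V_H/NH$. To control their fundamental groups we use the following condition.
\begin{equation}\tag{$*$}
\text{For every $H$, every loop in $V_H$ is null-homotopic in $V_H/NH$.}
\end{equation}

\noindent{\bf Main Theorem}
{\it Let a compact Lie group $G$ act locally linearly on $W$. Assume that near a $1$-skeleton of $F$ the action is a complex $G$-bundle with fibre $V=2\rho$, where $\rho$ is a complex representation, and that $V$ satisfies $(*)$. Then the map of spectra ${\mc S}^G(W)\to{\mc S}(F)$ has a section. Hence $F$ can be replaced by any (homology) manifold simple homotopy equivalent to it.}

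\bigskip

\noindent{\bf Addendum}
{\it Condition $(*)$ may be dropped if the action is such a bundle near a $2$-skeleton. In particular, it may be dropped for a smooth action whose normal bundle satisfies the hypothesis over a $1$-skeleton.}

\bigskip

\noindent{\bf Remark 1}: Condition $(*)$ holds whenever each $V^H-V_H$ has codimension at least $3$ in $V^H$, because $V_H$ is then simply connected. \emph{It is therefore automatic when $G$ is finite or abelian.} For these groups, $V^H-V_H$ is a finite union of proper subspaces $2\rho^{H'}\subset 2\rho^H$, each of real codimension at least $4$. It also holds for the defining representation $\rho$ of $U(n)$, by the proof of Lemma 1.

\medskip

\noindent{\bf Remark 2}: The statement in \cite{CWY1} has no condition $(*)$, so this note falls short of it in one case. That case occurs when $G$ is nonabelian of positive dimension, $(*)$ fails, and the action is not a bundle near any $2$-skeleton. Lemma 1 still gives the vanishing of the product there. The theorem would then follow as in \cite{CWY1}, from the assertion quoted in that paper that the transfer is determined over a $1$-skeleton. But an example in section 4 shows that, without $(*)$, even the target of the transfer is not so determined. I do not know how to justify that step in the remaining case, and I make no claim for it.

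\medskip

Section 2 states the general facts of stratified surgery that we use. None of them concerns doubled representations or skeleta. The main theorem is proved in section 3 and the addendum in section 4.

\section{Review of Previous Methods}

For a stratified space $Z$, let $L(Z)$ be the Browder--Quinn spectrum \cite{BQ,We} of stratified surgery problems with a reference map to $Z$, with decoration $-\infty$. Let $Wh(Z)$ be the stratified Whitehead spectrum with its duality involution. The space $Z$ serves only as a reference space. It supplies links and orientation characters, and its strata need not be manifolds. We index the spectra so that the problem over the bottom stratum has dimension $\dim F$.

Both spectra are filtered by the strata of $Z$. The successive quotients are the ordinary $L$- and Whitehead spectra of the fundamental groups of the strata. For $Wh$ the filtration splits when the involution is forgotten.

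By a \emph{system} we mean a functor $O\mapsto Z(O)$ from the invariant open subsets of $W$ to stratified spaces. Using cosheaf homology and its assembly map, put
\begin{align*}
{\mc S}^{-\infty}[Z]&=\text{fibre of } H(W/G;L(Z(\cdot)))\to L(Z(W)),\\
Wh^{top}[Z]&=\text{cofibre of } H(W/G;Wh(Z(\cdot)))\to Wh(Z(W)),\\
{\mc S}[Z]&=\text{fibre of the Rothenberg map } {\mc S}^{-\infty}[Z]\to\hat H({\bb Z}_2;Wh^{top}[Z]_{\le1}).
\end{align*}
We name a system by its value at $O$. For a system of $G$-spaces we write ${\mc S}_G[Z]={\mc S}[Z/G]$, with the stratification by orbit types. Weinberger's classification theorem \cite[Chapters 6 and 13]{We} says that
\[
{\mc S}^G(W)={\mc S}_G[O],\qquad {\mc S}(F)={\mc S}[O^G],
\]
compatibly with restriction. The usual provisos on dimension are the same as in \cite{CWY1}: our construction takes place in an arbitrarily small neighborhood of $F$, where all other strata have dimension at least $\dim F+3$.

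We need three formal properties.

\begin{enumerate}
\item[(A)] \emph{Change of reference space.} Call a stratified map transverse if it induces homotopy equivalences on links and respects orientation characters. A transverse map of systems induces a map on ${\mc S}[\;]$. If for each $O$ it is a bijection on the components of the strata and an isomorphism on their fundamental groups, then the induced map is an equivalence. This follows from the filtrations above.

\item[(B)] \emph{Restriction.} A closed union of strata $Z'\subset Z$ gives a fibration
\[
{\mc S}[Z-Z']\to{\mc S}[Z]\to{\mc S}[Z'],
\]
natural for the maps in (A). A homomorphism $G\to\Gamma$ of compact Lie groups gives a map ${\mc S}_\Gamma[Z]\to{\mc S}_G[Z]$, by regarding $\Gamma$-problems as $G$-problems. If $Z^G=Z^\Gamma$, this map commutes with restriction to the fixed set.

\item[(C)] \emph{The $\pi$-$\pi$ theorem.} Suppose that each $Z(O)$ is stratified by a collared boundary and its complement, and that the inclusion of the boundary is an equivalence of fundamental groupoids. Then ${\mc S}[Z]$ is contractible. Indeed, $L$ vanishes by \cite[Theorem 3.3]{Wa}. The absolute and relative torsions split $Wh$ naturally into two summands that duality interchanges, so the Tate term vanishes too.
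\end{enumerate}

Finally, we recall the homotopy substitute for a tubular neighborhood \cite{Q,Hu}. Consider the paths $\omega$ in $O$ that start in $O^G$ and have a constant isotropy group, other than $G$, at all positive times. Let $N(O)$ be the mapping cylinder of $\omega\mapsto\omega(0)$. For a locally linear action, $N(O)\to O^G$ is an isovariant fibration whose fibre has the isovariant homotopy type of $V$. The inclusion $N(O)\subset N(W)$ is an equivalence on fibres. The evaluation
\[
N(O)\to O,\qquad (\omega,t)\mapsto\omega(t),
\]
is transverse, and is the identity on $O^G$. Where the action is a $G$-bundle, $N(W)$ is fibre homotopy equivalent to that bundle.

Several earlier arguments are close to ours. Property (A) is used in \cite{CWY2} to prove that isovariant structure sets are functorial. In \cite{CWY3}, structure sets of multiaxial actions are split by naturally splitting their $L$-spectra. The principle that a surgery transfer sees only low dimensional data is due, in algebraic form, to L\"uck and Ranicki \cite{LR}.

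\section{Proof of the Main Theorem}

We first treat a product neighborhood. Passing to $U(n)$ and applying the $\pi$-$\pi$ theorem to its orbit space is the idea of \cite{CWY1}. The description of that orbit space by Gram matrices is classical \cite{Da}.

\bigskip

\noindent{\bf Lemma 1}
{\it Let $V=2\rho$, where $\rho$ is a complex representation with $\rho^G=0$. Then the restriction ${\mc S}_G[O^G\times V]\to{\mc S}[O^G]$ has a section.}

\begin{proof}
Let $C$ be the cone of positive semidefinite Hermitian $2\times2$ matrices, stratified by rank. In terms of the trace and the traceless part, it is the round cone $\{t\ge|x|\}\subset{\bb R}\times{\bb R}^3$. Thus $C-0=D^3\times(0,\infty)$, and the matrices of rank one form its boundary. Since $S^2$ and $D^3$ are simply connected, (B) and (C) show that the restriction ${\mc S}[O^G\times C]\to{\mc S}[O^G]$ to the vertex is an equivalence.

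Regard $\rho$ as a homomorphism $G\to U(n)$, and $V$ as the space of $n\times2$ matrices $a$. The Gram matrix $a^*a$ determines the $U(n)$-orbit of $a$, and its rank $r$ determines the orbit type $U(n)/U(n-r)$. So $V/U(n)$ is the closed union of strata $\{r\le n\}$ of $C$, which is all of $C$ unless $n=1$. By (B) we have maps
\[
{\mc S}[O^G]\xleftarrow{\ \simeq\ }{\mc S}[O^G\times C]
\longrightarrow{\mc S}_{U(n)}[O^G\times V]
\longrightarrow{\mc S}_G[O^G\times V].
\]
As $V^G=0$, the last two commute with restriction to $O^G\times0$. The composite from left to right is therefore a section.
\end{proof}

The next lemma is the only place where $(*)$ is used.

\bigskip

\noindent{\bf Lemma 2}
{\it Let $E\to B$ be an isovariant fibration over a simply connected space, whose fibre $V$ satisfies $(*)$. Then the inclusion of a fibre $V_H/NH\to E_H/NH$ is an equivalence of fundamental groupoids for every $H$.}

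\begin{proof}
Since $B$ is simply connected, the inclusion is bijective on components, and at each base point there is an exact sequence
\[
\pi_2B\xrightarrow{\ \partial\ }\pi_1(V_H/NH)\to\pi_1(E_H/NH)\to1.
\]
Comparison with the fibration $E_H\to B$ shows that $\partial$ factors through $\pi_1V_H$. So $\partial$ is trivial by $(*)$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $K$ be the $1$-skeleton. Then $B=F\cup\text{cone}(K)$ is simply connected. The complex linear $G$-automorphisms of $V$ form a product of general linear groups, which is connected. So the given bundle is trivial over $K$, and hence so is $N(W)$. Glue $\text{cone}(K)\times V$ to $N(W)$ along a trivialization, and convert the projection to $B$ into a fibration. This gives an isovariant fibration $E\to B$ with fibre $V$, and a map $N(W)\to E$ that is an equivalence on fibres.

Consider the following maps, all natural in $O$:
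\[
O\longleftarrow N(O)\xrightarrow{\ \alpha\ }O^G\times E\xleftarrow{\ \beta\ }O^G\times V.
\]
The components of $\alpha$ are the projection and the map $N(O)\subset N(W)\to E$. The map $\beta$ is given by the fibre of $E$ over the cone point. We give the strata of $O^G\times E/G$ the orientation characters along the fibres of $E/G\to B$.

Both $\alpha$ and $\beta$ are maps of fibrations over $O^G$, and over each point they are, up to equivalence, the inclusion of a fibre of $E\to B$. So they are transverse. By Lemma 2 and the homotopy sequences of these fibrations over $O^G$, they induce equivalences of fundamental groupoids on all strata of the orbit spaces, the fixed strata included. Now (A) and (B) give a commutative diagram, whose vertical maps are the restrictions to the fixed sets.
\[
\begin{CD}
{\mc S}^G(W) @<<< {\mc S}_G[N(O)] @>{\simeq}>> {\mc S}_G[O^G\times E] @<{\simeq}<< {\mc S}_G[O^G\times V]\\
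@VVV @VVV @VVV @VVV\\
{\mc S}(F) @= {\mc S}[O^G] @>{\simeq}>> {\mc S}[O^G\times B] @<{\simeq}<< {\mc S}[O^G]
\end{CD}
\]
The fourth vertical map has a section by Lemma 1. Hence so does the second, and therefore so does the first.
\end{proof}

\section{Neighborhoods that Twist over the $2$-Skeleton}

We begin with the example promised in Remark 2. Let
\[
G=\{g\in U(2)\colon(\det g)^3=1\},\qquad \rho={\bb C}^2,
\]
so that $V$ is the space of $2\times2$ matrices. The matrices of rank one have isotropy ${\bb Z}_3$ and form a stratum of codimension two. The free stratum of $V/G$ is $GL_2({\bb C})/G$, which $\det^3$ maps to ${\bb C}-0$ by a homotopy equivalence. Thus $(*)$ fails.

Let $\lambda$ be the Hopf line bundle over $S^2$. The $G$-bundles $S^2\times V$ and $\rho\otimes(\lambda\oplus{\bb C})$ agree over a $1$-skeleton. The free stratum of the first orbit space has fundamental group ${\bb Z}$. That of the second is homotopy equivalent to the circle bundle of $\lambda^3$, and has fundamental group ${\bb Z}_3$. So the two transfers take values in the $L$-theories of different groups.

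When such twisting is linear, it can be carried through the proof of Lemma 1.

\begin{proof}[Proof of Addendum]
Let $\nu$ be the given bundle over the $2$-skeleton $K$. Its multiplicity bundles have even rank, and over a $2$-complex every complex vector bundle is a sum of line bundles. So $\nu=\bigoplus\rho_i\otimes\eta_i$, where the $\rho_i$ are irreducible, possibly with repetitions, and each $\eta_i$ has rank two. The action of $G$ on $\nu$ factors through $\Gamma=\prod U(\rho_i)$.

Let $X(O)$ be the space of paths in $F$ from $K$ to $O^G$. Since $K\to F$ is $2$-connected, the end point fibration $X(O)\to O^G$ has simply connected fibres. Thus ${\mc S}[X]\simeq{\mc S}(F)$ by (A). Let $\nu_X$ be the pullback of $\nu$ by the initial point map. Fibre transport along the paths, chosen once for $O=W$, gives the first of the natural transverse maps
\[
\nu_X(O)\longrightarrow N(W)|_{O^G}\xleftarrow{\ \simeq\ }N(O)\longrightarrow O.
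\]
It is therefore enough to find a section of ${\mc S}_G[\nu_X]\to{\mc S}[X]$.

Let $C_i\to X$ be the bundle of positive semidefinite forms on $\eta_i^*$. Its fibre is the cone $C$. Gram matrices identify $\nu_X/\Gamma$ with a closed union of strata of $D=C_1\times_X\dots\times_XC_k$. Over each stratum of the product of the first $k-1$ factors, the complement of the vertex in the last factor satisfies (C). So by (B), restriction to that vertex is an equivalence. Repeating this $k$ times, we obtain the section
\[
{\mc S}[X]\xleftarrow{\ \simeq\ }{\mc S}[D]\longrightarrow{\mc S}_\Gamma[\nu_X]\longrightarrow{\mc S}_G[\nu_X].
\]

For a smooth action whose normal bundle is trivial over the $1$-skeleton, the bundle over the $2$-skeleton is given by one loop of orthogonal $G$-automorphisms of $V$ for each $2$-cell. On a real isotypic summand, the unitary $G$-automorphisms sit in the identity component of the orthogonal ones as $U(m)\subset SO(2m)$, $U(l)\times U(m)\subset U(l+m)$ or $U(m)\subset Sp(m)$. Each inclusion is onto on $\pi_1$. So the loops can be taken to be unitary, and the preceding argument applies.
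\end{proof}

\end{document}
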